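\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\calT}{\mathcal{T}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\BL}{\mathcal{L}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spann}{span}

\begin{document}

\title[Division at Infinity]{A Short Proof of the Gl\"uck--Haase Theorems
via Division at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 47D06; Secondary 46B42, 47B65, 47D03}
\keywords{Semigroup at infinity; quasi-compactness; positive semigroups;
atomic Banach lattices}

\begin{abstract}
Gl\"uck and Haase proved that a bounded commutative operator semigroup,
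if it is also bounded on a densely embedded space and quasi-compact
relative to it, splits into a stable part and a compact group. For
positive semigroups and a dense principal ideal, this group acts on an
atomic Banach lattice, which leads to criteria for strong convergence.

We give short and self-contained proofs of these results in their full
generality. A pigeonhole argument and one algebraic identity show that
the semigroup at infinity is a compact group, and an extreme point
argument produces the atoms. No Jacobs--de Leeuw--Glicksberg theory,
universal nets or structure theory of atomic lattices is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the long-term behaviour of a bounded
representation $T=(T_s)_{s\in S}$ of an Abelian semigroup, with no
continuity in the time parameter. Gl\"uck and Haase \cite{GH} study it
through the set $\calT_\infty$ of strong cluster points of $T$, the
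\emph{semigroup at infinity}. Their main result has a Banach space form
\cite[Theorem~3.1]{GH} and a Banach lattice form \cite[Theorem~4.3]{GH}.
We prove both, as Theorems~\ref{t.abs} and~\ref{t.pos}.

The idea is to solve equations in $\calT_\infty$ instead of looking for
minimal ideals. Any fixed time can be subtracted from all sufficiently
late times. Therefore the equation $AQ=R$, with $Q,R\in\calT_\infty$,
always has approximate solutions $A=T_t$ for arbitrarily late $t$.
Quasi-compactness turns these into an exact solution in $\calT_\infty$
(Sections~\ref{s.rep} and~\ref{s.abs}). So $\calT_\infty$ is a group, and
its neutral element is the projection that splits the space.

In the positive case (Section~\ref{s.pos}) the range of this projection
has compact order intervals. If $x$ is an extreme point of a small
finite-codimensional section of $[-u,u]$, then $u-\abs{x}$ is close to
$u$ and is a finite sum of atoms. Thus the atoms span a dense subspace,
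and the convergence theorems \cite[Theorems~6.1, 6.2 and~6.4]{GH} reduce
to statements about permutations of finite sets (Section~\ref{s.conv}).

\subsection*{Relation to Earlier Proofs}

The theorems are due to Gl\"uck and Haase; the contribution here is the
proof. The shortest earlier argument of this kind that we know is that of
Gerlach and Gl\"uck \cite{GGnote}, for contractive $C_0$-semigroups on
$L^p$. Like \cite{GG} and \cite{GH}, it quotes two substantial results:
the Jacobs--de Leeuw--Glicksberg (JdLG) theorem, and the characterization
of Banach lattices with compact order intervals. The later operator norm
theory of Dobrick and Gl\"uck \cite{DG} rests on JdLG theory as well. We
quote neither result. The savings over \cite{GH} are as follows.
\begin{enumerate}[label=\arabic*)]
\item JdLG theory and its adaptation \cite[Theorem~2.2]{GH} are replaced
by the identity \eqref{e.div}.
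\item Universal nets and Tychonoff's theorem are replaced by counting the
self-maps of a finite set (Lemma~\ref{l.count}) and by sequences in a
complete metric space. This also gives compactness and decay in an
operator norm.
\item The appeal to \cite[Theorem~6.1]{Wnuk}, and the band decompositions
and structure theorem of \cite[Section~5]{GH}, are replaced by
Lemma~\ref{l.atoms}.
\end{enumerate}
The origins of the individual ideas are recorded in
Section~\ref{s.hist}.

\subsection*{Conventions and Prerequisites}

Spaces may be real or complex. For $u\ge0$ in a Banach lattice $E$, the
principal ideal $E_u$ consists of all $x$ with $\abs{x}\le cu$ for some
$c\ge0$, and is normed by the least such $c$. The vector $u$ is
\textbf{quasi-interior} if $E_u$ is dense in $E$, and an \textbf{atom} if
$\dim E_u=1$. The lattice is \textbf{atomic} if its atoms generate it as a
band. An operator is \textbf{AM-compact} if the image of each order
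interval is relatively compact.

Beyond elementary facts on Banach spaces and lattices we use two textbook
results, both only in Lemma~\ref{l.atoms}. A non-empty compact convex
subset of a Banach space has an extreme point (Krein--Milman). A
finite-dimensional real Banach lattice is lattice isomorphic to some
$\mathbb R^k$ with the coordinatewise order \cite[Section~II.3]{Schaefer}.

\section{The Tails of a Representation}\label{s.rep}

Let $(S,+)$ be an Abelian semigroup with neutral element $0$, directed by
$s\le t\iff t\in s+S$. An \textbf{operator semigroup} on a Banach space $E$
is a family $T=(T_s)_{s\in S}$ in $\BL(E)$ with $T_0=\Id$ and
$T_{s+t}=T_sT_t$. With closures taken in the strong operator topology, put
\[
\calT_s:=\overline{\{T_t \mid t\ge s\}},\qquad \calT:=\calT_0,\qquad
\calT_\infty:=\bigcap_{s\in S}\calT_s .
\]
Since multiplication is separately continuous, $\calT$ is commutative and
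$\calT\calT_s\subseteq\calT_s$. In particular,
$\calT\calT_\infty\subseteq\calT_\infty$.

\subsection*{Approximate Division}

\begin{lem}\label{l.div}
Let $T$ consist of contractions, and let $Q\in\calT$ and
$R\in\calT_\infty$. For each $s\in S$, each finite set $Z\subseteq E$ and
each $\eps>0$ there is $t\ge s$ such that $\norm{T_tQz-Rz}\le\eps$ for all
$z\in Z$.
\end{lem}

\begin{proof}
Choose $q$ such that $T_q$ is within $\eps/2$ of $Q$ on $Z$. As
$R\in\calT_{q+s}$, there is $t\ge s$ such that $T_{q+t}$ is within $\eps/2$
of $R$ on $Z$. The claim follows from
\begin{equation}\label{e.div}
T_tQ-R=T_t(Q-T_q)+(T_{q+t}-R)
\end{equation}
and $\norm{T_t}\le1$.
\end{proof}

\subsection*{Compactness by Counting}

Let $F$ be a Banach space that is continuously and densely embedded in
$E$. As in \cite{GH}, we call $T$ \textbf{$F$-to-$E$ quasi-compact} if
\[
\inf\bigl\{\norm{T_s-K}_{\BL(F;E)} \bigm| s\in S,\
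K\colon F\to E\text{ compact}\bigr\}=0 .
\]
For the rest of this section, suppose that this holds and that each $T_s$
is a contraction both on $E$ and on $F$.

Let $B$ be the closed unit ball of $F$. For each $\eps>0$ there are
$s\in S$ and a finite set $D\subseteq B$ such that
\begin{equation}\label{e.net}
\text{each point of $T_sB$ is within $\eps$ of $D$ in the norm of $E$.}
\end{equation}
Indeed, take $s$ and a compact $K$ with
$\norm{T_s-K}_{\BL(F;E)}\le\eps/3$, take an $\eps/3$-net
$Kx_1,\dots,Kx_n$ of $KB$ with $x_i\in B$, and let
$D=\{T_sx_1,\dots,T_sx_n\}$.

We equip $\calT$ with the metric
\[
d(Q,R):=\norm{Q-R}_{\BL(F;E)}=\sup_{x\in B}\norm{Qx-Rx}_E .
\]
A $d$-Cauchy sequence in $\calT$ converges in $\BL(F;E)$. As it consists
of contractions and $F$ is dense, it also converges strongly on $E$, to an
element of $\calT$. Hence $(\calT,d)$ is complete, and its topology is
finer than the strong one.

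\begin{lem}\label{l.count}
For each $\eps>0$, one of the sets $\calT_s$ is a finite union of sets of
$d$-diameter at most $4\eps$.
\end{lem}

\begin{proof}
Take $s$ and $D$ as in \eqref{e.net}. For each $t\in S$ we have
$T_{s+t}D\subseteq T_sB$, so we can choose a map $f_t\colon D\to D$ with
\[
\norm{T_{s+t}z-f_t(z)}\le\eps\qquad(z\in D).
\]
Suppose that $f_t=f_r$, and let $A:=T_{s+t}-T_{s+r}$. Then
$\norm{Az}\le2\eps$ for $z\in D$. Since $\norm{A}\le2$, it follows that
$\norm{Az}\le4\eps$ for $z\in T_sB$. This means that
$d(T_{2s+t},T_{2s+r})\le4\eps$.

There are only finitely many maps $D\to D$, so $\{T_t\mid t\ge2s\}$ is a
finite union of sets of diameter at most $4\eps$. Their strong closures
obey the same bound and have union $\calT_{2s}$.
\end{proof}

Kuratowski's intersection lemma (Lemma~\ref{l.kur}) now gives the
following.

\begin{cor}\label{c.int}
Let $\calC$ be a downward directed family of non-empty $d$-closed subsets
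of $\calT$ such that every $\calT_s$ contains a member of $\calC$. Then
$\bigcap\calC$ is a non-empty $d$-compact subset of $\calT_\infty$.
\end{cor}

\section{The Main Result on Banach Spaces}\label{s.abs}

Assertions a)--d) below contain \cite[Theorem~3.1]{GH}. A group has only
one idempotent, so our $P_\infty$ is the minimal idempotent used there.

\begin{thm}\label{t.abs}
Let the Banach space $F$ be continuously and densely embedded in the
Banach space $E$. Suppose that the operator semigroup $T$ is bounded on
$E$, leaves $F$ invariant, is bounded on $F$, and is $F$-to-$E$
quasi-compact. Then:
\begin{enumerate}[label=\upshape\alph*)]
\item $\calT_\infty$ is non-empty and compact, both strongly and in
$\BL(F;E)$. It is a group, whose neutral element we denote by $P_\infty$.
\item Every $R\in\calT_\infty$ restricts to a compact operator $F\to E$.
\item The restrictions of the operators in $\calT$ to
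$E_\infty:=\ran P_\infty$ form a strongly compact topological group of
invertible operators.
\item For $x\in E$, the following are equivalent:
\begin{enumerate}[label=\upshape(\roman*)]
\item $\lim_sT_sx=0$;
\item $P_\infty x=0$;
\item $0$ lies in the weak closure of $\{T_sx\mid s\in S\}$.
\end{enumerate}
\item $\lim_s\norm{T_s(\Id-P_\infty)}_{\BL(F;E)}=0$.
\end{enumerate}
\end{thm}

\begin{proof}
On each of $E$ and $F$ we pass to the equivalent norm
$\sup_s\norm{T_sx}$. This affects neither hypotheses nor conclusions, and
puts us in the setting of Section~\ref{s.rep}.

\smallskip\noindent
a) Corollary~\ref{c.int}, applied to the sets $\calT_s$, gives the first
statement. Now let $Q,R\in\calT_\infty$. The sets
\[
\{A\in\calT_s \mid \norm{AQz-Rz}\le\eps\text{ for all }z\in Z\}
\qquad(s\in S,\ Z\subseteq E\text{ finite},\ \eps>0)
\]
are closed and downward directed, and they are non-empty by
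Lemma~\ref{l.div}. By Corollary~\ref{c.int} they have a common element.
Thus $AQ=R$ has a solution $A\in\calT_\infty$.

A non-empty commutative semigroup with this property is a group. Indeed,
fix $Q$ and solve $PQ=Q$. Every element has the form $AQ$, so $P$ is
neutral, and solving $AR=P$ inverts $R$. We keep writing $P$ for
$P_\infty$.

\smallskip\noindent
b) We have $RB\subseteq\overline{T_sB}$ for all $s$, so $RB$ is totally
bounded by \eqref{e.net}.

\smallskip\noindent
c) Each $Q\in\calT$ commutes with $P$, hence leaves $E_\infty$ invariant,
and agrees there with $QP\in\calT_\infty$. So $\calT|_{E_\infty}$ is the
image of the compact group $\calT_\infty$ under a continuous homomorphism
that sends $P$ to the identity. A group of invertible contractions
consists of isometries. Its multiplication is strongly continuous, and so
is its inversion, since $\norm{g^{-1}x-h^{-1}x}=\norm{(h-g)h^{-1}x}$.

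\smallskip\noindent
e) Fix $\eps>0$. The sets $\{A\in\calT_s\mid d(A,PA)\ge\eps\}$ are
$d$-closed and decrease with $s$. Their intersection is empty because $P$
is neutral in $\calT_\infty$. By Corollary~\ref{c.int}, one of them is
empty.

\smallskip\noindent
d) By e) and density, $T_s(\Id-P)\to0$ strongly. So (ii) implies (i), which
clearly implies (iii). Assume (iii). The weakly continuous operator $P$
maps the orbit of $x$ into $\calT_\infty x$, which is compact and hence
weakly closed. Therefore $Rx=0$ for some $R\in\calT_\infty$. Applying the
group inverse of $R$ gives $Px=0$.
\end{proof}

\section{Positive Semigroups and Atoms}\label{s.pos}

\subsection*{Atoms from Extreme Points}

The next statement is known \cite[Theorem~6.1]{Wnuk}. We prove it by the
device that Lindenstrauss \cite{Lind} used for Lyapunov's convexity
theorem.

\begin{lem}\label{l.atoms}
Let $L$ be a Banach lattice whose order intervals are compact. Then the
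atoms span a dense subspace of $L$. Moreover, $L$ is atomic and its norm
is order continuous.
\end{lem}

\begin{proof}
We may assume that $L$ is real. Let $u\ge0$ and $\eps>0$. The compact set
$\{x\in[-u,u]\mid\norm{x}\ge\eps\}$ is covered by finitely many of the
open sets $\{\varphi\ne0\}$, $\varphi\in L'$. The common kernel $N$ of
these functionals has finite codimension, and all elements of
\[
C:=N\cap[-u,u]
\]
have norm less than $\eps$. The set $C$ is compact and convex and contains
$0$. Let $x$ be an extreme point of $C$, and put $v:=u-\abs{x}\ge0$.

If $h\in N$ and $\abs{h}\le v$, then $x\pm h\in C$, and so $h=0$. Hence
$L_v\cap N=\{0\}$. The ideal $L_v$ is therefore finite-dimensional, thus
isomorphic to some $\mathbb R^k$, and so it is spanned by atoms of $L$.
Since $\norm{u-v}=\norm{x}<\eps$, density follows. As bands are closed,
$L$ is atomic.

Finally, let $x_\alpha\downarrow0$. By compactness this net has a cluster
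point. It lies in every $[0,x_\alpha]$ and hence equals $0$. So the
decreasing net $\norm{x_\alpha}$ tends to $0$.
\end{proof}

\subsection*{The Main Result on Banach Lattices}

Let $P$ be a positive projection on a Banach lattice $E$, and let
$L=\ran P$. For $x\in L$ we have $\abs{x}\le P\abs{x}$, and
$\abs{x}\le w\in L$ implies $P\abs{x}\le w$. Hence $L$, with the inherited
order, is a Banach lattice with modulus $\abs{x}_L=P\abs{x}$ and
equivalent norm $\norm{P\abs{x}}$; cf.\
\cite[Proposition~III.11.5]{Schaefer}. If $P$ is contractive, this norm
equals $\norm{x}$.

A positive semigroup is \textbf{irreducible} if it leaves no closed ideal
invariant except the two trivial ones. Assertions a)--d) below are
\cite[Theorem~4.3]{GH}.

\begin{thm}\label{t.pos}
Let $y$ be a quasi-interior point of a Banach lattice $E$, and let $T$ be
a positive operator semigroup on $E$ satisfying the hypotheses of
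Theorem~\ref{t.abs} with $F=E_y$. Then:
\begin{enumerate}[label=\upshape\alph*)]
\item $\calT_\infty$ is a non-empty, strongly compact set of positive
AM-compact operators.
\item The Banach lattice $L:=\ran P_\infty$ is atomic, its norm is order
continuous, and $P_\infty y$ is quasi-interior in $L$.
\item $\calT|_L$ is a strongly compact topological group of positive
invertible operators.
\item If $T$ is irreducible on $E$, then $T$, and hence $\calT$, is
irreducible on $L$.
\item The atoms of $L$ span a dense subspace. The orbit
$O_a:=\{T_sa\mid s\in S\}$ of an atom $a$ of $L$ is a finite set of
pairwise disjoint atoms of $L$, and each $T_s$ permutes it.
\end{enumerate}
\end{thm}

\begin{proof}
We pass to the equivalent lattice norm $\sup_s\norm{T_s\abs{x}}$ on $E$.
Then all operators in $\calT$, including $P:=P_\infty$, are positive
contractions. Theorem~\ref{t.abs} gives c), and all of a) except
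AM-compactness.

\smallskip\noindent
a) Let $R\in\calT_\infty$, $u\ge0$ and $\eps>0$. Choose $w$ and $c$ with
$\abs{w}\le cy$ and $\norm{u-w}\le\eps$. For $x\in[0,u]$,
\[
0\le x-x\wedge cy\le(u-cy)^+\le\abs{u-w}.
\]
So $R[0,u]$ lies within $\eps$ of $R[0,cy]$, which is relatively compact
by Theorem~\ref{t.abs}\,b). Hence $R[0,u]$ is totally bounded. Every order
interval is a translate of one of the form $[0,u]$.

\smallskip\noindent
b) An order interval $[u,v]_L$ is closed and contained in $P[u,v]_E$. So
it is compact by a), and Lemma~\ref{l.atoms} applies. Moreover,
$P(E_w)\subseteq L_{Pw}$ for every $w\ge0$. Thus $P$ maps each
quasi-interior point of $E$ to one of $L$.

\smallskip\noindent
d) Let $J$ be a closed $T$-invariant ideal of $L$. Then
$\tilde J:=\{x\in E\mid P\abs{x}\in J\}$ is a closed ideal of $E$ with
$\tilde J\cap L=J$. It is invariant because
$P\abs{T_sx}\le T_sP\abs{x}$. Hence $\tilde J$ is $\{0\}$ or $E$, and $J$
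is $\{0\}$ or $L$.

\smallskip\noindent
e) Density is part of Lemma~\ref{l.atoms}. We may assume $\norm{a}=1$. By
c), each $T_s|_L$ is an isometric lattice isomorphism, so $O_a$ consists
of atoms of norm one. Two distinct such atoms $b,b'$ are disjoint in $L$,
as their infimum is a multiple of both. Thus $\abs{b-b'}_L=b+b'$ and
$\norm{b-b'}\ge1$. Since $O_a$ is relatively compact by c), it is finite.
Each $T_s$ maps it injectively into itself.
\end{proof}

\section{Consequences for Convergence}\label{s.conv}

In this section we keep the hypotheses and notation of
Theorem~\ref{t.pos}, and the norm chosen in its proof. By part e), each
atom $a$ of $L$ satisfies
\begin{equation}\label{e.per}
T_{ms}=\Id\ \text{ on }\spann O_a\quad\text{for all }s\in S,
\qquad\text{where }m=(\#O_a)!.
\end{equation}
Furthermore,
\begin{equation}\label{e.crit}
T\text{ converges strongly}\iff T\text{ fixes all of }L
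\iff T\text{ fixes each atom of }L.
\end{equation}
Indeed, if $T$ converges, then $\calT_\infty=\{P\}$ and so $T_sP=P$ for all
$s$. If $T_sP=P$ for all $s$, then $T_s\to P$ by Theorem~\ref{t.abs}\,d).
The second equivalence holds by density.

\subsection*{Unimodular Eigenvalues}

A map $\lambda\colon S\to\mathbb C$ is an \textbf{eigenvalue} of $T$ if
some $x\ne0$ satisfies $T_sx=\lambda_sx$ for all $s$. It is
\textbf{unimodular} if $\abs{\lambda}\equiv1$, and \textbf{torsion} if
$\lambda^m\equiv1$ for some $m\ge1$. The following is
\cite[Theorem~6.1]{GH}.

\begin{thm}
In the situation of Theorem~\ref{t.pos}, let $E$ be complex. Then:
\begin{enumerate}[label=\upshape\alph*)]
\item All unimodular eigenvalues of $T$ are torsion.
\item Their number is finite if $T$ is irreducible.
\item $T$ converges strongly if and only if all its torsion eigenvalues
are constant.
\end{enumerate}
\end{thm}

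\begin{proof}
Let $x$ be a normalized eigenvector for a unimodular eigenvalue $\lambda$.
The net $T_s(x-Px)=\lambda_s(x-Px)$ has constant norm and tends to $0$, so
$x\in L$.

\smallskip\noindent
a) Choose a linear combination $z$ of atoms with $\norm{x-z}\le1/2$. By
\eqref{e.per} there is $m$ with $T_{ms}z=z$ for all $s$. Then
\[
\abs{\lambda_s^{mk}-1}=\norm{(T_{mks}-\Id)(x-z)}\le1
\qquad(s\in S,\ k\ge1).
\]
So all powers of the unimodular number $\lambda_s^m$ have positive real
part, which forces $\lambda_s^m=1$.

\smallskip\noindent
b) If $L\ne\{0\}$, pick an atom $a$. Then $\spann O_a$ is a non-zero closed
invariant ideal of $L$, hence equals $L$. So $\dim L<\infty$, and
eigenvectors for distinct eigenvalues are linearly independent.

\smallskip\noindent
c) If $T$ converges, then it fixes $x\in L$, and $\lambda\equiv1$.
Conversely, by \eqref{e.per} the commuting operators $T_s$ are
simultaneously diagonalizable on $\spann O_a$, with torsion eigenvalues.
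If these are constant, then $a$ is fixed, and \eqref{e.crit} applies.
\end{proof}

\subsection*{Conditions that Force Convergence}

The next result comprises \cite[Theorems~6.2 and~6.4]{GH}.

\begin{thm}\label{t.conv}
In the situation of Theorem~\ref{t.pos}, each of the following conditions
implies that $T$ converges strongly.
\begin{enumerate}[label=\upshape\arabic*)]
\item $S$ is essentially divisible: for all $s\in S$ and $m\ge1$ there are
$t_1,t_2\in S$ with $mt_1=s+mt_2$.
\item $T$ is strongly continuous for a topology on $S$ in which no proper
subsemigroup containing $0$ is clopen.
\item Some $T_s$ maps every non-zero positive vector to a quasi-interior
point.
\item Every finite-dimensional $T$-invariant subspace that is a lattice in
the order inherited from $E$ has dimension at most one.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{e.crit}, it suffices to show that $O_a=\{a\}$ for each atom $a$
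of $L$.

\smallskip\noindent
1) With $m$ as in \eqref{e.per}, we have $a=T_{mt_1}a=T_sT_{mt_2}a=T_sa$.

\smallskip\noindent
2) The subsemigroup $\{s\mid T_sa=a\}$ contains $0$, and it is clopen
because $O_a$ is finite.

\smallskip\noindent
3) The atom $T_sa=PT_sa$ is quasi-interior in $L$, by the proof of
Theorem~\ref{t.pos}\,b). So $\dim L=1$, and $L$ contains no two disjoint
atoms.

\smallskip\noindent
4) The space $\spann O_a$ is such a subspace, and its dimension is $\#O_a$.
\end{proof}

\section{Conclusion: Origins of the Results and Methods}\label{s.hist}

\subsection*{Earlier Theorems}

Greiner \cite{Greiner} used a zero-two law to prove the convergence of
positive contractive $C_0$-semigroups on $L^p$ that contain a kernel
operator and fix a strictly positive function. Arendt \cite{Arendt}
applied JdLG theory to the associated spectral problem. Gerlach and
Gl\"uck \cite{GGnote,GG} identified AM-compactness as the relevant property
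of kernel operators, and replaced continuity in time by divisibility. The
semigroup at infinity and relative quasi-compactness were introduced in
\cite{GH}. Dobrick and Gl\"uck \cite[Section~2]{DG} observed that a
non-empty compact semigroup at infinity is itself a group. They deduce
this from the JdLG splitting, whereas here it is proved first and the
splitting follows from it.

\subsection*{Borrowed Ideas}

Lemma~\ref{l.div} is an operator version of the familiar invariance of
$\omega$-limit sets; for such sets in the study of contraction semigroups,
see Dafermos and Slemrod \cite{DS}. The count in Lemma~\ref{l.count} is the
one behind the Arzel\`a--Ascoli theorem and behind Vala's theorem
\cite{Vala} that $X\mapsto K_1XK_2$ is compact when $K_1$ and $K_2$ are.
The perturbation of an extreme point in Lemma~\ref{l.atoms} comes from
\cite{Lind}, and we claim no priority for that lemma. The short arguments
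for Theorem~\ref{t.abs}\,b), d) and Theorem~\ref{t.pos}\,a) are close to
those in \cite{GH}. The use of finite orbits of atoms, and the ways of
making them trivial in Section~\ref{s.conv}, are from \cite{GG,GH}.

The auxiliary results \cite[Theorems~2.2 and~5.4]{GH} hold under weaker
hypotheses than the main theorems and have their own interest. Our
argument bypasses them and does not reprove them in that generality.

\appendix

\section{Kuratowski's Intersection Lemma}

For decreasing sequences the following is due to Kuratowski \cite{Kur}. A
family of sets is \textbf{downward directed} if the intersection of any
two members contains a member.

\begin{lem}\label{l.kur}
Let $\calC$ be a downward directed family of non-empty closed sets in a
complete metric space. Suppose that for each $\eps>0$ some member is a
finite union of sets of diameter at most $\eps$. Then $\bigcap\calC$ is
non-empty and compact.
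\end{lem}

\begin{proof}
Choose members $C_1\supseteq C_2\supseteq\cdots$ corresponding to
$\eps=1,\frac12,\dots$. The set $K:=\bigcap_nC_n$ is closed and totally
bounded, hence compact. Given $C\in\calC$, pick $x_n\in C\cap C_n$. Each
$C_k$ contains all but finitely many terms of this sequence. So the
sequence is totally bounded, and a subsequence converges to a point of
$C\cap K$. The compact sets $C\cap K$, $C\in\calC$, are thus non-empty and
downward directed. Their intersection, which is $\bigcap\calC$, is
therefore non-empty and compact.
\end{proof}

\end{document}
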